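\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{eucal}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\psh}{\mathcal{P}}
\newcommand{\plex}{\psh_{\mathrm{lex}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ab}{\mathrm{Ab}}
\DeclareMathOperator*{\colim}{colim}
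\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}

\title{The Gabriel--Quillen embedding by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Gabriel--Quillen embedding theorem for exact $\infty$-categories due to Nielsen and Winges. By attaching cells, we deloop every left exact presheaf to an exact presheaf of spectra, and a dimension shifting argument shows that the non-negative homotopy groups do not change in the process. The proof uses no sheaf theory, no Verdier quotients and no diagram lemmas for exact categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical Gabriel--Quillen theorem realises a small exact category as an extension-closed subcategory of the abelian category of its left exact presheaves; see \cite[Appendix~A]{TT}, \cite[Appendix~A]{Kel} or \cite[Appendix~A]{Bue}. For the exact $\infty$-categories of Barwick \cite{Bar}, Klemenc constructed an extension-closed embedding into a small stable $\infty$-category \cite{Kle}. Nielsen and Winges then showed that the embedding into left exact presheaves also generalises.

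Write $\plex(\cC)$ for the $\infty$-category of presheaves of anima on $\cC$ which take finite sums to products and exact sequences to fibre sequences. This note gives a simpler proof of their result \cite[Theorem~1.1]{NW}.

\begin{theorem}[Nielsen--Winges; Theorems~\ref{thm:prestable} and~\ref{thm:extensions}]\label{thm:main}
The following hold for any small exact $\infty$-category $\cC$.
\begin{enumerate}
\item The $\infty$-category $\plex(\cC)$ is Grothendieck prestable.
\item The Yoneda embedding $j\colon\cC\to\plex(\cC)$ is exact and reflects exact sequences, and its essential image is closed under extensions.
\item If $\cD$ is a pointed cocomplete $\infty$-category, then
\[ j^*\colon \Fun^{\mathrm L}(\plex(\cC),\cD)\to\Fun^{\mathrm{ex}}(\cC,\cD) \]
is an equivalence.
\end{enumerate}
\end{theorem}

We know of two earlier approaches to embedding theorems of this kind. The proof in \cite{NW} identifies left exact presheaves with additive sheaves for a Grothendieck topology. It relies on the left exactness of sheafification \cite[Section~6.2]{HTT}, its compatibility with additivity \cite[Corollary~2.7]{Pst}, the localisation theory of Grothendieck prestable $\infty$-categories \cite[Section~C.2.3]{SAG}, the classical description of the presheaves of abelian groups with trivial sheafification, and Quillen's obscure axiom.

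Klemenc's approach concerns the small stable envelope, which he constructs as a Verdier quotient. To control this quotient, he shows by diagram chases that finitely presented effaceable functors are closed under kernels, cokernels and extensions. This was later refined to a bounded t-structure on the kernel of the quotient functor \cite[Proposition~G.7]{Efi}, \cite[Corollary~3.12]{SW}. See \cite{Che} for an analogue for exact dg categories.

The proof below needs none of these results. Its basis is Lemma~\ref{lem:shift}, a descending induction which shows that a map from a bounded above effaceable presheaf of spectra to an exact one is zero on homotopy groups. In Section~\ref{sec:approx}, we make a presheaf of spectra exact by attaching cells, keeping each stage bounded above so that the lemma applies. This leads to an explicit model for $\plex(\cC)$.

\begin{prop}[Proposition~\ref{prop:model}]
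The functor $\Omega^\infty$ identifies $\plex(\cC)$ with the $\infty$-category of exact functors $\cC^\op\to\Sp$ whose negative homotopy groups are effaceable.
\end{prop}

These functors are closed under colimits and extensions in a stable $\infty$-category, and Theorem~\ref{thm:main} follows quickly in Section~\ref{sec:embedding}. Section~\ref{sec:kernel} is not needed for the theorem. It recovers the further assertions of \cite[Theorem~2.7]{NW} about the localisation onto $\plex(\cC)$.

The individual tools are well known. The cells and Lemma~\ref{lem:cells} come from Klemenc's work on primitive acyclic objects \cite{Kle}, see also \cite{SW}. Attaching them is the usual construction of a Bousfield localisation \cite{Bou,Nee}. The induction in Lemma~\ref{lem:shift} is modelled on Grothendieck's treatment of effaceable $\delta$-functors \cite[Section~2.2]{Gro}. The pushout argument in Theorem~\ref{thm:extensions} is classical and is also used in \cite{NW}. Our contribution is the observation that Lemma~\ref{lem:shift}, applied to the stages of the localisation, replaces the structure theory on which both earlier approaches depend.

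\subsection*{Conventions}
\begin{enumerate}
\item We drop the prefix $\infty$ from now on. Mapping anima are denoted by $\Map$ and mapping spectra by $\hom$. We write $\psh(\cC)$ for the category of presheaves of anima, and $\psh_\Sigma(\cC)$ for the full subcategory of \emph{additive} presheaves, those which take finite sums to products.

\item Throughout, $\cC$ is a small exact category in the sense of \cite{Bar}. We use only the following parts of the definition. The category $\cC$ is additive and has two wide subcategories of \emph{ingressive} and \emph{egressive} morphisms, containing the maps $0\to x$ and $x\to 0$, respectively. Pushouts of ingressives exist and are ingressive, and pullbacks of egressives exist and are egressive. An \emph{exact sequence} $x\rightarrowtail y\twoheadrightarrow z$ is a bifibre sequence of an ingressive and an egressive. Every ingressive and every egressive is part of an exact sequence.

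\item If $\cD$ is pointed and cocomplete, a functor $\cC\to\cD$ is \emph{exact} if it preserves the zero object and pushouts along ingressives. Such functors form $\Fun^{\mathrm{ex}}(\cC,\cD)$, and $\Fun^{\mathrm L}$ denotes colimit-preserving functors.

\item A category is \emph{prestable} if and only if it is equivalent to a full subcategory of a stable category closed under finite colimits and extensions \cite[Corollary~C.1.2.3]{SAG}. Its exact sequences are the cofibre sequences. It is \emph{Grothendieck} if it is presentable and its filtered colimits commute with finite limits.

\item We use two further general facts, neither of which involves exact structures.
\begin{enumerate}
\item[(A)] As $\cC$ is additive, $\Omega^\infty$ induces an equivalence from the category of additive presheaves of connective spectra to $\psh_\Sigma(\cC)$; see \cite[Corollary~2.10]{GGN} or the proof of \cite[Proposition~C.1.5.7]{SAG}.
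\item[(B)] For a set $S$ of morphisms in $\psh(\cC)$, the $S$-local presheaves form a presentable reflective subcategory $S^{-1}\psh(\cC)$. For cocomplete $\cD$, restriction to $\cC$ identifies $\Fun^{\mathrm L}(S^{-1}\psh(\cC),\cD)$ with the category of functors $\cC\to\cD$ whose colimit-preserving extension to $\psh(\cC)$ inverts $S$ \cite[Theorem~5.1.5.6, Propositions~5.5.4.15 and~5.5.4.20]{HTT}.
\end{enumerate}
\end{enumerate}

\section{Exact approximations of additive presheaves}\label{sec:approx}

Let $\cM$ be the stable category of additive functors $\cC^\op\to\Sp$. Its limits, colimits, truncations and homotopy groups are formed pointwise. We call $X\in\cM$ \emph{bounded above} if the presheaf $\pi_kX$ vanishes for all large $k$.

By (A), the Yoneda embedding $j$ lifts to a functor $h\colon\cC\to\cM_{\geq0}$, and
\[ \Map(h(z),X)\simeq\Map(h(z),\tau_{\geq0}X)\simeq\Map(j(z),\Omega^\infty X)\simeq\Omega^\infty X(z). \]
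Applying this to the shifts of $X$ gives a natural equivalence $\hom(h(z),X)\simeq X(z)$. In particular, $h(z)$ is compact.

\begin{defn}
A functor $B\colon\cC^\op\to\Ab$ is \emph{effaceable} if each element $b\in B(z)$ satisfies $p^*b=0$ for some egressive $p\colon y\twoheadrightarrow z$. An object of $\cM$ is \emph{effaceable} if all its homotopy groups are.
\end{defn}

In \cite{NW}, this property is called weak effaceability. Effaceable functors are closed under subobjects, quotients and filtered colimits. Since egressives compose, they are also closed under extensions, and hence under sums. Thus effaceable objects of $\cM$ are closed under shifts, sums, cofibres and extensions.

For an exact sequence $x\overset{i}{\rightarrowtail}y\overset{p}{\twoheadrightarrow}z$, let $E(p)$ be the total cofibre of the square
\[\begin{tikzcd}
h(x)\ar[r,"h(i)"]\ar[d] & h(y)\ar[d,"h(p)"]\\
0\ar[r] & h(z)
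\end{tikzcd}\]
in $\cM$. This object is compact. Taking vertical cofibres first gives a cofibre sequence
\begin{equation}\label{eq:cofibre}
\Sigma h(x)\to\cofib(h(p))\to E(p),
\end{equation}
and taking horizontal cofibres first gives
\begin{equation}\label{eq:hom}
\hom(E(p),X)\simeq\fib\bigl(X(z)\to\fib(X(y)\to X(x))\bigr).
\end{equation}

\begin{defn}
An object $X\in\cM$ is \emph{$n$-exact} if every map $\Sigma^kE(p)\to X$ with $p$ egressive and $k\geq n$ is null. It is \emph{exact} if it is $n$-exact for all $n\in\mathbb Z$.
\end{defn}

By \eqref{eq:hom}, $X$ is exact precisely if it takes exact sequences to fibre sequences. Likewise, $X$ is $(-1)$-exact precisely if all the maps $X(z)\to\fib(X(y)\to X(x))$ are bijective on $\pi_k$ for $k\geq0$ and injective on $\pi_{-1}$. Hence a connective $X$ is $(-1)$-exact if and only if $\Omega^\infty X$ is left exact.

\begin{lem}\label{lem:cells}
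Each $E(p)$ is effaceable and concentrated in degree $0$.
\end{lem}
\begin{proof}
Since $x$ is the fibre of $p$ in $\cC$, the map $h(x)\to\fib(h(p))$ is a connective cover. So the first map in \eqref{eq:cofibre} is the $1$-connective cover of the connective object $\cofib(h(p))$, and
\[ E(p)\simeq\coker\bigl(\pi_0h(y)\to\pi_0h(z)\bigr). \]
The class of a morphism $w\to z$ in this cokernel is killed by the egressive $w\times_zy\twoheadrightarrow w$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lem}[Dimension shifting]\label{lem:shift}
Let $f\colon A\to Y$ be a morphism in $\cM$, where $A$ is effaceable and bounded above and $Y$ is $n$-exact. Then $\pi_kf=0$ for all $k\geq n$.
\end{lem}
\begin{proof}
The claim holds for large $k$, and we argue by descending induction. Suppose that $k\geq n$ and $\pi_{k+1}f=0$, and let $\alpha\colon\Sigma^kh(z)\to A$ be a map. Choose an exact sequence $x\rightarrowtail y\overset{p}{\twoheadrightarrow}z$ with $p^*\alpha=0$. Then $\alpha$ extends to a map
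\[ \beta\colon\Sigma^k\cofib(h(p))\to A. \]
The restriction of $\beta$ to $\Sigma^{k+1}h(x)$ along \eqref{eq:cofibre} is an element of $\pi_{k+1}A(x)$, so it is killed by $f$. Therefore $f\beta$ factors through $\Sigma^kE(p)$. As $Y$ is $n$-exact, $f\beta$ is null, and so is $f\alpha$.
\end{proof}

\begin{rem}
Boundedness is essential. If $\cC$ is a non-zero stable category in which all morphisms are egressive, then every object of $\cM$ is effaceable, including the non-zero exact objects $\hom_\cC(-,z)$. This is the reason for the restriction $k\leq m$ in the following proof.
\end{rem}

\begin{prop}\label{prop:approx}
Every $X\in\cM$ fits into a cofibre sequence
\[ \Gamma X\to X\to LX \]
with the following properties.
\begin{enumerate}
\item\label{it:local} $LX$ is exact, $\Gamma X$ is effaceable, and $\hom(\Gamma X,Y)\simeq0$ for all exact $Y$.
\item\label{it:range} If $X$ is $n$-exact, then $\pi_k\Gamma X=0$ for $k\geq n$.
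\item\label{it:zero} If $X$ is effaceable and bounded above, then $LX\simeq0$. In particular, $\hom(X,Y)\simeq 0$ for all exact $Y$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $X_0:=X$ and define $X_{m+1}$ by the cofibre sequence
\[ \bigoplus\Sigma^kE(p)\to X_m\to X_{m+1}, \]
where the sum runs over all egressives $p$, all integers $k\leq m$ and all homotopy classes of maps $\Sigma^kE(p)\to X_m$. Set
\[ A_m:=\fib(X\to X_m),\qquad \Gamma X:=\colim_mA_m,\qquad LX:=\colim_mX_m. \]
By compactness, a map $\Sigma^kE(p)\to LX$ factors through some $X_m$ with $m\geq k$, and it becomes null in $X_{m+1}$. So $LX$ is exact.

We have $A_0\simeq0$, and the cofibre of $A_m\to A_{m+1}$ is the sum above. By Lemma~\ref{lem:cells} and induction, each $A_m$ is effaceable and bounded above, and $\hom(A_m,Y)\simeq0$ for exact $Y$. Passing to the colimit proves \eqref{it:local}.

Since $LX$ is exact, $\hom(E(p),\Gamma X)\simeq\hom(E(p),X)$. So if $X$ is $n$-exact, then $\Gamma X$ is $n$-exact. By Lemma~\ref{lem:shift}, the maps $A_m\to\Gamma X$ then vanish on $\pi_k$ for $k\geq n$. As $\pi_k\Gamma X=\colim_m\pi_kA_m$, this proves \eqref{it:range}.

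If $X$ is effaceable and bounded above, so is each $X_m$. By Lemma~\ref{lem:shift}, the maps $X_m\to LX$ vanish on all homotopy groups. Hence $LX\simeq0$ and $X\simeq\Gamma X$, which proves \eqref{it:zero}.
\end{proof}

\section{The embedding theorem}\label{sec:embedding}

\begin{defn}
Let $\cG\subseteq\cM$ be the full subcategory of exact objects $Y$ such that $\pi_kY$ is effaceable for all $k<0$.
\end{defn}

Exact objects form a stable subcategory of $\cM$. Together with the long exact sequence of homotopy groups, this shows that $\cG$ is closed under finite colimits and extensions. So $\cG$ is prestable, and its finite colimits are computed in $\cM$.

\begin{prop}\label{prop:model}
The functor $\Omega^\infty\colon\cG\to\plex(\cC)$ is an equivalence.
\end{prop}
\begin{proof}
The functor takes values in $\plex(\cC)$ because $\Omega^\infty$ preserves limits.

By (A), every left exact presheaf has the form $\Omega^\infty X$ for a connective, $(-1)$-exact $X\in\cM$. Proposition~\ref{prop:approx}~\eqref{it:range} gives $\pi_k\Gamma X=0$ for $k\geq-1$, so $\Omega^\infty X\to\Omega^\infty LX$ is an equivalence. For $k<0$, the presheaf $\pi_kLX\cong\pi_{k-1}\Gamma X$ is effaceable. Thus $LX\in\cG$, and the functor is essentially surjective.

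For $Y,Y'\in\cG$, the truncation $\tau_{<0}Y$ is effaceable and bounded above. Hence $\hom(\tau_{<0}Y,Y')\simeq0$ by Proposition~\ref{prop:approx}~\eqref{it:zero}, and
\[ \Map(Y,Y')\simeq\Map(\tau_{\geq0}Y,Y')\simeq\Map(\tau_{\geq0}Y,\tau_{\geq0}Y'). \]
By (A), this says that the functor is fully faithful.
\end{proof}

\begin{cor}\label{cor:pushouts}
A presheaf on $\cC$ is left exact if and only if it takes $0$ to a point and pushouts along ingressives to pullbacks.
\end{cor}
\begin{proof}
The condition is sufficient, since binary sums and exact sequences are pushouts along ingressives. Conversely, write a left exact presheaf as $\Omega^\infty Y$ with $Y$ exact. In a pushout of $x\rightarrowtail y$ along $x\to x'$, the ingressives $x\rightarrowtail y$ and $x'\rightarrowtail y'$ have the same cofibre. So $Y$ takes it to a square of spectra which induces an equivalence on fibres. Such a square is a pullback, and it remains one after applying $\Omega^\infty$.
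\end{proof}

\begin{theorem}\label{thm:prestable}
The category $\plex(\cC)$ is Grothendieck prestable, and the Yoneda embedding restricts to an exact functor $j\colon\cC\to\plex(\cC)$. For pointed cocomplete $\cD$, it induces an equivalence
\[ j^*\colon\Fun^{\mathrm L}(\plex(\cC),\cD)\xrightarrow{\sim}\Fun^{\mathrm{ex}}(\cC,\cD). \]
\end{theorem}
\begin{proof}
Prestability follows from Proposition~\ref{prop:model}. By Corollary~\ref{cor:pushouts}, we have $\plex(\cC)=S^{-1}\psh(\cC)$, where $S$ consists of $\emptyset\to j(0)$ and the maps
\[ j(x')\cup_{j(x)}j(y)\to j(x'\cup_xy) \]
for all spans $x'\leftarrow x\rightarrowtail y$ in $\cC$. Representable presheaves are $S$-local, and a functor $\cC\to\cD$ is exact precisely if its colimit-preserving extension inverts $S$. So (B) yields presentability and the universal property. Applying the latter to the identity of $\plex(\cC)$ shows that $j$ is exact.

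Finally, left exactness is a condition on finite limits, so $\plex(\cC)$ is closed under limits and filtered colimits in $\psh(\cC)$. Hence its filtered colimits commute with finite limits.
\end{proof}

\begin{theorem}\label{thm:extensions}
Every cofibre sequence $j(x)\to W\to j(z)$ in $\plex(\cC)$ is equivalent to the image of an exact sequence in $\cC$. Consequently, the essential image of $j$ is closed under extensions, and $j$ reflects exact sequences.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:model}, the sequence is obtained by applying $\Omega^\infty$ to a cofibre sequence $X\to Y\to Z$ of $\cM$ with terms in $\cG$. Since $\pi_{-1}X$ is effaceable, the image of $\id_z$ under the boundary map $\pi_0Z(z)\to\pi_{-1}X(z)$ is killed by an egressive $p\colon y'\twoheadrightarrow z$. So $p\in\pi_0Z(y')$ lifts to $\pi_0Y(y')$, which means that $j(p)$ factors through $W$. Passing to fibres, we get a diagram
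\[\begin{tikzcd}
j(x')\ar[r]\ar[d] & j(y')\ar[r,"j(p)"]\ar[d] & j(z)\ar[d,equal]\\
j(x)\ar[r] & W\ar[r] & j(z)
\end{tikzcd}\]
in which $x'\rightarrowtail y'$ is the fibre of $p$. Both rows are cofibre sequences. Viewed in $\cG\subseteq\cM$, the left square is therefore a pushout. Since $j$ is fully faithful and exact, this identifies $j(x)\to W$ with the image of the ingressive $x\rightarrowtail x\cup_{x'}y'$. Taking cofibres identifies the bottom row with the image of an exact sequence.

In particular, $W$ is representable. If the bottom row is the image of a sequence in $\cC$, then that sequence is equivalent to an exact one because $j$ is fully faithful.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}
Applying Corollary~\ref{cor:pushouts} to the presheaves $\Map(f(-),d)$ shows that a functor $f\colon\cC\to\cD$ is exact if and only if it preserves finite sums and takes exact sequences to cofibre sequences. This is the addendum in \cite[Theorem~2.7~(5)]{NW}. The converse direction of \cite[Theorem~2.11]{NW} is the standard fact that an extension-closed subcategory of a prestable category is exact; see \cite[Section~2]{SW}.
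\end{rem}

\section{The localisation functor and its kernel}\label{sec:kernel}

The same construction also describes the left adjoint $\Lambda\colon\psh_\Sigma(\cC)\to\plex(\cC)$ of the inclusion. We use (A) to identify $\psh_\Sigma(\cC)$ with $\cM_{\geq0}$, so that $\Omega^\infty$ becomes $\tau_{\geq0}$.

By Proposition~\ref{prop:approx}~\eqref{it:local}, $L$ is left adjoint to the inclusion of the exact objects into $\cM$. In particular, it is an exact functor of stable categories, and its kernel is closed under colimits and extensions. If $X$ is connective, then $LX\in\cG$ because $\Gamma X$ is effaceable, and $\Map(LX,Y)\simeq\Map(X,\tau_{\geq0}Y)$ for $Y\in\cG$. Hence Proposition~\ref{prop:model} shows that
\[ \Lambda X\simeq\tau_{\geq0}LX, \]
and that $\Lambda X\simeq0$ if and only if $LX\simeq0$.

\begin{cor}[{\cite[Theorem~2.7~(1)--(4)]{NW}}]\leavevmode
\begin{enumerate}
\item The functor $\Lambda$ preserves finite limits.
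\item All objects of $\ker(\Lambda)$ are effaceable. Conversely, $\ker(\Lambda)$ contains all effaceable objects of $\psh_\Sigma(\cC)$ which are bounded above, in particular the discrete ones.
\item The objects $E(p)$ generate $\ker(\Lambda)$ under colimits and extensions.
\end{enumerate}
\end{cor}
\begin{proof}
(1) An object $N\in\cM_{<0}$ is $0$-exact, since each $E(p)$ is connective. So $\Gamma N\in\cM_{<0}$ by Proposition~\ref{prop:approx}~\eqref{it:range}. It follows that $\tau_{\geq0}LN$ is concentrated in degree $0$, where it is a subobject of the effaceable presheaf $\pi_{-1}\Gamma N$. Lemma~\ref{lem:shift}, applied to $\tau_{\geq0}LN\to LN$, gives $\tau_{\geq0}LN\simeq0$.

Taking $N=\tau_{<0}X$, we find that $\Lambda\tau_{\geq0}X\simeq\tau_{\geq0}LX$ naturally in $X\in\cM$. Finite limits in $\cM_{\geq0}$ are connective covers of finite limits in $\cM$, and $\tau_{\geq0}L\colon\cM\to\cM_{\geq0}$ preserves finite limits. This proves the claim.

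(2) This follows from parts \eqref{it:local} and \eqref{it:zero} of Proposition~\ref{prop:approx}.

(3) Let $\cU\subseteq\cM_{\geq0}$ be the subcategory generated by the $E(p)$ under colimits and extensions. Then $\cU\subseteq\ker(\Lambda)$. Given $X\in\ker(\Lambda)$, repeat the construction in Proposition~\ref{prop:approx} using only the cells with $0\leq k\leq m$. This gives a cofibre sequence $U\to X\to X'$ with $U\in\cU$ and $X'$ connective and $0$-exact. Since $LU\simeq0\simeq LX$, we have $LX'\simeq 0$, that is, $X'\simeq\Gamma X'$. Proposition~\ref{prop:approx}~\eqref{it:range} now shows that $X'\simeq0$, so $X\simeq U$.
\end{proof}

\begin{thebibliography}{GGN15}

\bibitem[Bar15]{Bar}
C.~Barwick, \emph{On exact $\infty$-categories and the Theorem of the Heart}, Compos. Math. \textbf{151} (2015), 2160--2186.

\bibitem[Bou79]{Bou}
A.~K.~Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.

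\bibitem[B\"uh10]{Bue}
T.~B\"uhler, \emph{Exact categories}, Expo. Math. \textbf{28} (2010), 1--69.

\bibitem[Che24]{Che}
X.~Chen, \emph{Exact dg categories II: The embedding theorem}, arXiv:2406.11226.

\bibitem[Efi24]{Efi}
A.~I.~Efimov, \emph{K-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem[GGN15]{GGN}
D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015), 3107--3153.

\bibitem[Gro57]{Gro}
A.~Grothendieck, \emph{Sur quelques points d'alg\`ebre homologique}, T\^ohoku Math. J. (2) \textbf{9} (1957), 119--221.

\bibitem[Kel90]{Kel}
B.~Keller, \emph{Chain complexes and stable categories}, Manuscripta Math. \textbf{67} (1990), 379--417.

\bibitem[Kle20]{Kle}
J.~Klemenc, \emph{The stable hull of an exact $\infty$-category}, arXiv:2010.04957.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.

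\bibitem[Lur18]{SAG}
J.~Lurie, \emph{Spectral Algebraic Geometry}, book draft, 2018.

\bibitem[Nee92]{Nee}
A.~Neeman, \emph{The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 547--566.

\bibitem[NW25]{NW}
M.~Nielsen and C.~Winges, \emph{The presentable stable envelope of an exact category}, arXiv:2506.02598.

\bibitem[Pst23]{Pst}
P.~Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. \textbf{232} (2023), 553--681.

\bibitem[SW25]{SW}
V.~Saunier and C.~Winges, \emph{On exact categories and their stable envelopes}, arXiv:2502.03408.

\bibitem[TT90]{TT}
R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol.~III, Progr. Math. 88, Birkh\"auser, 1990, 247--435.

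\end{thebibliography}

\end{document}
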